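\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{{\bf E}}
\renewcommand{\H}{{\bf H}}
\renewcommand{\L}{{\bf L}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\d}{\mathrm{d}}

\begin{document}
\title{A short proof of adaptive asymptotic efficiency\\
in heteroscedastic nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galtchouk and Pergamenshchikov proved that their adaptive procedure attains
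the Pinsker constant in a regression model whose noise variance depends on the
unknown function. We give a short self-contained proof of this theorem. The
lower bound comes from one application of the van Trees inequality, at a fixed
point, with an explicit prior carried by the Sobolev ball. It needs no partition
of the interval and no concentration estimate. The upper bound, with the
oracle inequality included, comes from two second moment estimates.%
\footnote{{\sl AMS Subject Classification}: primary 62G08; secondary 62G05, 62G20.}%
\footnote{{\sl Key words}: adaptive estimation, heteroscedastic regression,
Pinsker constant, van Trees inequality.}
\end{abstract}

\section{Introduction}\label{sec:I}

We consider the recovery of a function $S$ from the observations
\begin{equation}\label{I.1}
y_l=S(x_l)+\sigma_l(S)\,\xi_l\,,\qquad x_l=l/n\,,\quad 1\le l\le n\,.
\end{equation}
The errors $\xi_l$ are independent, with mean zero and variance one. The scales
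$\sigma_l(S)$ are unknown and may depend on $S$, as in the example
$\sigma_l^2(S)=c_0+c_1x_l+c_2S^2(x_l)+c_3\int_0^1S^2(t)\,\d t$.

The exact asymptotics of the minimax quadratic risk were found by Pinsker, 1980,
for a signal in Gaussian noise, and by Nussbaum, 1985, for regression with
constant variance. Efromovich, Pinsker, 1996, treated scales that vary with
the design point. For scales that depend on $S$ as well, Galtchouk,
Pergamenshchikov, 2010, proved that an adaptive weighted least squares procedure
is efficient, uniformly over a large family of noise distributions.

For the lower bound, those authors cut $[0,1]$ into blocks, put a mollified
trigonometric basis on each block, and apply the van Trees inequality to each
coefficient. They then optimize the prior variances and the block length.
Their prior is not carried by the Sobolev ball, so they also need a projection
argument and four auxiliary propositions, proved in Galtchouk,
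Pergamenshchikov, 2008. Their upper bound rests on the oracle inequality of
Galtchouk, Pergamenshchikov, 2009.

Our purpose is to prove the same theorem directly, without using any result of
these papers. Three changes shorten the lower bound.
\begin{enumerate}
\item We multiply one stationary trigonometric polynomial by a smooth minorant
of the noise scale. This factor cancels the scale in the Fisher information and
replaces the blocks.
\item We multiply the Gaussian prior density by $(r-Q)_+^2$, where $\{Q\le r\}$
is an ellipsoid inside the Sobolev ball. The extra Fisher information is
negligible as soon as the \emph{mean} of $Q$ stays below $r$. No tail
probability has to be estimated.
\item We bound the risk at each point $x$, differentiating along the Pinsker
kernel centered at $x$. This kernel is localized, so the information carried
by the variances is negligible. The bound then holds in the empirical and the
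integral norm at once.
\end{enumerate}

Several ingredients are borrowed. The van Trees inequality, with prior
densities that vanish at the boundary, is taken from Gill, Levit, 1995.
Belitser, Levit, 1995, applied it to Pinsker's problem, and its use at a single
point is customary in pointwise estimation (see, e.g., Young, 2026). A prior
variance proportional to the noise variance already appears, block by block, in
Galtchouk, Pergamenshchikov, 2010. The cutoff in the second step is a smooth
substitute for the classical restriction of a Gaussian prior to the ellipsoid
(see Tsybakov, 2009, Chapter~3, and Allard, 2025). For the upper bound we follow
the method of Li, 1987, which Andrews, 1991, extended to heteroscedastic errors:
the loss and the cost function are compared with one nonrandom quantity.

Sections~\ref{sec:Ad}--\ref{sec:Ma} give the procedure, the conditions and the
results. Sections~\ref{sec:Up} and~\ref{sec:Lo} derive the upper and the lower
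bound, each from one auxiliary inequality. Section~\ref{sec:Cn} concludes.
Section~\ref{sec:Pr} proves the two inequalities, and gives an example showing
that a boundedness condition left implicit in the original statement cannot be
dropped.

\section{Adaptive procedure}\label{sec:Ad}

As in the original paper, $n\ge3$ is odd. We write $\|\cdot\|$, $|\cdot|_1$ and
$\|\cdot\|_\infty$ for the ${\cal L}_2$, ${\cal L}_1$ and uniform norms on
$[0,1]$, and $|\cdot|$ for the Euclidean norm. The empirical norm
$\|\cdot\|_n$ corresponds to the product
$(f,h)_n=n^{-1}\sum_{l=1}^nf(x_l)h(x_l)$. A sequence is called \emph{slow} if it
is $o(n^\nu)$ for every $\nu>0$. Let
$$
\phi_1=1\,,\qquad \phi_{2i}(x)=\sqrt2\cos 2\pi ix\,,\qquad
\phi_{2i+1}(x)=\sqrt2\sin 2\pi ix\,.
$$
The functions $\phi_1,\dots,\phi_n$ are orthonormal both in ${\cal L}_2[0,1]$
and for $(\cdot,\cdot)_n$. With $Y=(y_1,\dots,y_n)$, put
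$$
\theta_{j,n}=(S,\phi_j)_n\,,\qquad \wh\theta_{j,n}=(Y,\phi_j)_n\,,\qquad
\wh S_\lambda=\sum_{j=1}^n\lambda_j\wh\theta_{j,n}\phi_j\,.
$$

The set $\Lambda$ of weights is indexed by the pairs $\alpha=(\beta,t)$ with
$\beta\in\{1,\dots,k^*\}$ and $t\in\{\ve,2\ve,\dots,m\ve\}$, where
$m=[1/\ve^2]$. Here $k^*=k^*_n\to\infty$, $k^*=o(\ln n)$, and
$\ve=\ve_n\in(0,1]$ tends to zero with $1/\ve$ slow. For a fixed
$\ov\omega\ge0$ let
$$
\omega(\alpha)=\ov\omega+(A_\beta\,t\,n)^{\frac1{2\beta+1}}\,,\qquad
A_\beta=\frac{(\beta+1)(2\beta+1)}{\beta\,\pi^{2\beta}}\,,\qquad
j_0=[\ve\,\omega(\alpha)]\,.
$$
The weight $\lambda$ with index $\alpha$ is
$$
\lambda_j=1\quad(j\le j_0)\,,\qquad
\lambda_j=\big(1-(j/\omega(\alpha))^\beta\big)_+\quad(j>j_0)\,.
$$
The cardinality of $\Lambda$ is slow, and each $\lambda\in\Lambda$ is
nonincreasing with values in $[0,1]$. Since $A_\beta\le A_1<1$,
\begin{equation}\label{Ad.1}
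|\lambda|^2\le\sum_j\lambda_j\le\omega^*:=\ov\omega+(n/\ve)^{1/3}\,.
\end{equation}
Let $\rho=\rho_n\in(0,1/3]$ tend to zero with $1/\rho$ slow. Put
$l_n=[n^{1/3}+1]$, $\wh\vs_n=\sum_{j=l_n+1}^n\wh\theta_{j,n}^{\,2}$ and
\begin{equation}\label{Ad.2}
J_n(\lambda)=\sum_{j=1}^n(\lambda_j^2-2\lambda_j)\,\wh\theta_{j,n}^{\,2}
+\frac{\wh\vs_n}{n}\Big(2\sum_{j=1}^n\lambda_j+\rho|\lambda|^2\Big)\,.
\end{equation}
The Galtchouk--Pergamenshchikov estimator is $\wh S_*=\wh S_{\wh\lambda}$, where
$\wh\lambda$ minimizes $J_n$ over $\Lambda$.

\section{Conditions}\label{sec:Co}

For an integer $k\ge1$ and $r>0$, let $W^k_r$ be the set of $1$-periodic, $k$
times differentiable functions with $\sum_{i=0}^k\|S^{(i)}\|^2\le r$. The Fourier
coefficients $\theta_j=\int_0^1S\phi_j$ of such a function satisfy
\begin{equation}\label{Co.1}
\sum_{j\ge1}a_j\theta_j^2\le r\,,\qquad
a_j=\sum_{i=0}^k(2\pi[j/2])^{2i}\,.
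\end{equation}
The scales have the form $\sigma_l(S)=g(x_l,S)$, where $g\ge0$ is square
integrable in $x$. We set $g_0=g(\cdot,0)$ and
$$
\vs(S)=\int_0^1g^2(x,S)\,\d x\,,\qquad
\vs_n=\vs_n(S)=\frac1n\sum_{l=1}^n\sigma_l^2(S)\,.
$$
The four conditions of the original paper are these.
\begin{itemize}
\item[$\H_1)$] Uniformly on $W^k_r$, $\vs_n(S)-\vs(S)\to0$. Moreover, $\vs$ is
bounded on $W^k_r$, and $g^2\ge g_*>0$ on $[0,1]\times W^k_r$.
\item[$\H_2)$] For each $x$, the map $g^2(x,\cdot)$ has a Fr\'echet derivative
$\L_{x,S}$ at every $S\in{\cal C}[0,1]$.
\item[$\H_3)$] There is a constant $C^*$ such that, for all $x$ and all
$S,f\in{\cal C}[0,1]$,
$$
|\L_{x,S}(f)|\le C^*\big(|S(x)f(x)|+|f|_1+\|S\|\,\|f\|\big)\,.
$$
\item[$\H_4)$] The function $g_0$ is continuous, and
$\|g(\cdot,S)-g_0\|_\infty\to0$ as $\|S\|_\infty\to0$.
\end{itemize}
We give a name to one of their consequences.
\begin{itemize}
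\item[$\H_0)$] The sequence
$\sigma_*=\sup_{S\in W^k_r}\max_{l\le n}\sigma_l^2(S)$ is slow (for instance,
bounded).
\end{itemize}
It follows from $\H_2)$--$\H_4)$. Indeed, the mean value theorem gives
$g^2(x,S)\le g_0^2(x)+C^*(S^2(x)+|S|_1+\|S\|^2)$, and
$\|S\|_\infty\le\|S\|+\|S'\|\le2\sqrt r$ on $W^k_r$.

\section{Main results}\label{sec:Ma}

Fix a slow sequence $l^*_n\ge3$. Let $\cP_n$ consist of the laws of independent
$\xi_1,\dots,\xi_n$ with $\E\xi_l=0$, $\E\xi_l^2=1$ and $\E\xi_l^4\le l_n^*$. It
contains the standard Gaussian law. The two risks are
$$
\cR_n(\wh S,S)=\sup_{p\in\cP_n}\E_{S,p}\|\wh S-S\|_n^2\,,\qquad
\cT_n(\wh S,S)=\sup_{p\in\cP_n}\E_{S,p}\|\wh S-S\|^2\,.
$$
We write $Tf$ for the step function equal to $f(x_1)$ on $[0,x_1]$ and to
$f(x_l)$ on $(x_{l-1},x_l]$. The Pinsker constant is
\begin{equation}\label{Ma.1}
\gamma_k(S)=\big((2k+1)\,r\big)^{\frac1{2k+1}}
\left(\frac{k\,\vs(S)}{\pi(k+1)}\right)^{\frac{2k}{2k+1}}.
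\end{equation}

\begin{theorem}\label{Th.up}
Under $\H_0)$ and $\H_1)$,
$$
\limsup_{n\to\infty}\,n^{\frac{2k}{2k+1}}\sup_{S\in W^k_r}
\frac{\cR_n(\wh S_*,S)}{\gamma_k(S)}\le1\,.
$$
The same bound holds for $\cT_n(\wh S_*,S)$ and for $\cT_n(T\wh S_*,S)$.
\end{theorem}

\begin{theorem}\label{Th.lo}
Under $\H_2)$--$\H_4)$, with $g_0>0$,
$$
\liminf_{n\to\infty}\,n^{\frac{2k}{2k+1}}\,\inf_{\wh S}\sup_{S\in W^k_r}
\frac{\cR_n(\wh S,S)}{\gamma_k(S)}\ge1\,,
$$
where the infimum is over all estimators. The same bound holds for $\cT_n$.
\end{theorem}

Since $\H_1)$--$\H_4)$ imply $\H_0)$ and $g_0>0$, the efficiency theorem follows
under exactly its original conditions.

\begin{corollary}
Under $\H_1)$--$\H_4)$, the estimator $\wh S_*$ is asymptotically efficient on
$W^k_r$ for both risks, with the constant $\gamma_k(S)$.
\end{corollary}

\begin{remark}\rm
Theorems~\ref{Th.up} and~\ref{Th.lo} are Theorems~4.2 and~4.3 of Galtchouk,
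Pergamenshchikov, 2010. Three points of the printed statements need comment.

(a) The exponent $1/(2k+1)$ in \eqref{Ma.1} is misprinted there as $-(2k+1)$.
It is correct in the 2008 version.

(b) The positivity of $g_0$, which is part of $\H_1)$, is not repeated in their
Theorem~4.3, but their proof uses it.

(c) Their Theorem~4.2 mentions only $\H_1)$, but its proof uses a constant bound
$\sigma_*$ for the variances, as does the oracle inequality of 2009. Condition
$\H_0)$ is weaker than that bound. By the next proposition, it cannot simply be
omitted.
\end{remark}

\begin{prop}\label{Pr.ex}
There is a function $g$ satisfying $\H_1)$ for which
$n^{2/3}\,\cR_n(\wh S_*,0)\to\infty$ as $n$ runs through the primes.
\end{prop}

Below, $C$ denotes constants and $b_n$ denotes slow sequences, which may change
from line to line. These, and all asymptotic relations, are uniform in $S$, $p$,
$x$ and the estimator. Both proofs use the bandwidth
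$\omega_S=(A_k\,r\,n/\vs(S))^{1/(2k+1)}$, for which
\begin{equation}\label{Ma.2}
\gamma_k(S)\,n^{-\frac{2k}{2k+1}}=\frac{k}{k+1}\,\frac{\vs(S)\,\omega_S}{n}\,,
\qquad
\frac{r}{(\pi\omega_S)^{2k}}=\frac{k}{(k+1)(2k+1)}\,\frac{\vs(S)\,\omega_S}{n}\,.
\end{equation}

\section{Upper bound}\label{sec:Up}

We first dispose of the discretization. Let $S\in W^k_r$ and
$\ov S=\sum_{j\le n}\theta_j\phi_j$. Since $a_j\ge\pi^2(j-1)^2$, the
Cauchy--Schwarz inequality gives
$\|S-\ov S\|_\infty^2\le2r\sum_{j>n}a_j^{-1}\le r/n$. In particular,
\begin{equation}\label{Up.1}
\sum_{j=1}^n(\theta_{j,n}-\theta_j)^2=\|S-\ov S\|_n^2\le r/n\,.
\end{equation}
Likewise, $\|S-TS\|^2_\infty\le\|S'\|^2/n\le r/n$. As
$\|\wh S_*-\ov S\|=\|\wh S_*-\ov S\|_n$ and $\|Tf\|=\|f\|_n$, both
$\|\wh S_*-S\|$ and $\|T\wh S_*-S\|$ are at most
$\|\wh S_*-S\|_n+2\sqrt{r/n}$. It is therefore enough to prove
Theorem~\ref{Th.up} for $\cR_n$. Put
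$$
R(\lambda)=\sum_{j=1}^n(1-\lambda_j)^2\theta_{j,n}^2+\frac{\vs_n|\lambda|^2}{n}\,.
$$
The following oracle inequality is proved in Section~\ref{sub:or}.

\begin{theorem}\label{Th.or}
Under $\H_0)$ and $\H_1)$, for every $S\in W^k_r$,
$$
\cR_n(\wh S_*,S)\le(1+7\rho)\min_{\lambda\in\Lambda}R(\lambda)+b_n/n\,.
$$
\end{theorem}

It remains to carry out Pinsker's calculation for one weight. By $\H_1)$, the
ratio $r/\vs(S)$ stays in a compact subset of $(0,\infty)$. So for large $n$ the
grid contains an index $\alpha=(k,t)$ with $|t-r/\vs(S)|\le\ve$. For this index,
$\omega:=\omega(\alpha)\sim\omega_S$, $j_0\to\infty$ and $j_0=o(\omega)$.

We have $1-\lambda_j=0$ for $j\le j_0$ and $1-\lambda_j\le(j/\omega)^k$ for
$j>j_0$. Since $a_j\ge(\pi(j-1))^{2k}$, it follows from \eqref{Co.1} that
$$
\sum_{j=1}^n(1-\lambda_j)^2\theta_j^2\le
(1+1/j_0)^{2k}\,\frac{r}{(\pi\omega)^{2k}}\sim\frac{r}{(\pi\omega_S)^{2k}}\,.
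$$
By \eqref{Up.1} and the triangle inequality, the same asymptotic bound holds with
$\theta_{j,n}$ in place of $\theta_j$. Furthermore,
$$
\frac{\vs_n|\lambda|^2}{n}\sim\frac{\vs(S)\,\omega_S}{n}\int_0^1(1-s^k)^2\,\d s
=\frac{2k^2}{(k+1)(2k+1)}\,\frac{\vs(S)\,\omega_S}{n}\,.
$$
Adding the two terms and using \eqref{Ma.2}, we get
$R(\lambda)\le(1+o(1))\,\gamma_k(S)\,n^{-2k/(2k+1)}$. Together with
Theorem~\ref{Th.or}, this proves Theorem~\ref{Th.up}.\qed

\section{Lower bound}\label{sec:Lo}

Throughout this section the errors are standard Gaussian.

\subsection{The van Trees inequality on an ellipsoid}

Let $z\mapsto S_z$ be a linear map from $\bbr^d$ to ${\cal C}[0,1]$, and let $Q$
be a positive definite quadratic form on $\bbr^d$. Let $\vartheta$ have
independent ${\cal N}(0,\tau_j^2)$ coordinates and density $G$. Suppose that
$\ov Q:=\E\,Q(\vartheta)<r$. Our prior density is
\begin{equation}\label{Lo.1}
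\Phi(z)=Z^{-1}\,G(z)\,\big(r-Q(z)\big)_+^2\,,
\end{equation}
where $Z$ is the normalizing constant. We denote by $\wt\E$ the expectation when
$z$ has density $\Phi$ and $Y$ follows \eqref{I.1} with $S=S_z$.

\begin{theorem}\label{Th.vT}
Assume $\H_2)$, $\H_3)$, and that $g(x_l,S_z)>0$ for all $l$ when $Q(z)\le r$.
Let $v\in\bbr^d$, $v\ne0$, and $h=S_v$. Then, for every estimator $\wh S$ and
every $x$,
$$
\wt\E\big(\wh S(x)-S_z(x)\big)^2\ge\frac{h^2(x)}{F+B+I}\,,
$$
where
\begin{gather*}
F=\wt\E\sum_{l=1}^n\frac{h^2(x_l)}{g^2(x_l,S_z)}\,,\qquad
B=\frac12\,\wt\E\sum_{l=1}^n\frac{\L_{x_l,S_z}^2(h)}{g^4(x_l,S_z)}\,,\\
I=\sum_j\frac{v_j^2}{\tau_j^2}+\frac{8r\,Q(v)}{(r-\ov Q)^2}\,.
\end{gather*}
\end{theorem}

The proof is in Section~\ref{sub:vT}. The last term of $I$ is the whole price of
confining the prior to the ellipsoid.

\subsection{Parametric family}

Let $\vs_0=\vs(0)$, and let $\omega$ be the bandwidth $\omega_S$ at $S=0$, so
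that $n\asymp\omega^{2k+1}$. Fix a nonzero $u\in{\cal C}^\infty$ with compact
support in $(0,1)$ and $0\le u\le g_0$, and extend it periodically. Then
$\|u\|^2<\vs_0$, and $u$ can be chosen with $\|u\|^2$ arbitrarily close to
$\vs_0$. Constants may now depend on $u$.

The index $j$ runs over the integers $j\ge2$ with $s_j:=2[j/2]/\omega<1$. Put
\begin{gather*}
w_j=1-s_j^k\,,\qquad \tau_j^2=\frac{w_j}{n\,s_j^k}\,,\qquad
f_z=\sum_jz_j\phi_j\,,\qquad S_z=u\,f_z\,,\\
Q(z)=\sum_{i=0}^k\|S_z^{(i)}\|^2+\omega\,\|S_z\|^2\,.
\end{gather*}
The form $Q$ is positive definite, because a nonzero trigonometric polynomial
cannot vanish on an interval. If $Q(z)\le r$, then $S_z\in W^k_r$ and, since
$S_z(0)=0$,
\begin{equation}\label{Lo.2}
\|S_z\|_\infty^2\le2\|S_z\|\,\|S_z'\|\le Q(z)/\sqrt\omega\le r/\sqrt\omega\,.
\end{equation}
By $\H_4)$ and $\min g_0>0$, we conclude that, uniformly in $x$ and on
$\{Q\le r\}$,
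\begin{equation}\label{Lo.3}
g(x,S_z)\sim g_0(x)\,,\qquad\gamma_k(S_z)\sim\gamma_k(0)\,.
\end{equation}

Next we bound $\ov Q$. Since $\|f_z^{(i)}\|$ increases with $i$, the Leibniz
formula gives
\begin{equation}\label{Lo.4}
\sqrt{Q(z)}\le\|u\,f_z^{(k)}\|+C\sqrt\omega\,\|f_z^{(k-1)}\|\,.
\end{equation}
The sine and the cosine of one frequency have the same $\tau_j$, so the variance
of $f_\vartheta^{(k)}(x)$ does not depend on $x$. A Riemann sum, the equality
$\int_0^1s^k(1-s^k)\,\d s=k/((k+1)(2k+1))$ and \eqref{Ma.2} give
$$
\E\|u\,f_\vartheta^{(k)}\|^2=\|u\|^2\,\frac{(\pi\omega)^{2k}}{n}
\sum_js_j^k(1-s_j^k)\to\frac{r\,\|u\|^2}{\vs_0}\,.
$$
On the other hand,
$$
\omega\,\E\|f_\vartheta^{(k-1)}\|^2\le\frac{C\omega^{2k-1}}{n}\sum_j\frac1{s_j}
\le\frac{C\ln\omega}{\omega}\to0\,.
$$
By \eqref{Lo.4} and Minkowski's inequality,
\begin{equation}\label{Lo.5}
\limsup_{n\to\infty}\ov Q\le r\,\|u\|^2/\vs_0<r\,.
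\end{equation}
Thus Theorem~\ref{Th.vT} applies for large $n$.

\subsection{Bayes risk}

Fix $x\in[0,1]$ and take $v_j=w_j\phi_j(x)$. Then $h=uK$, where $K=f_v$ is the
Pinsker kernel
$$
K(y)=2\sum_{1\le i<\omega/2}w_{2i}\cos2\pi i(y-x)\,.
$$
The identity $\phi_{2i}^2+\phi_{2i+1}^2=2$ gives, for large $n$,
$$
K(x)=\sum_jw_j\,,\quad \|K\|_n^2=\|K\|^2=\sum_jw_j^2\le\omega\,,\quad
\sum_j\frac{v_j^2}{\tau_j^2}=n\sum_jw_j(1-w_j)\,.
$$
The weights $w_{2i}\in(0,1)$ decrease, so summation by parts yields
$|K(y)|\le\min\big(\omega,\,2/|\sin\pi(y-x)|\big)$. Therefore
$|K|_1\le C\ln\omega$.

We now bound the three terms in Theorem~\ref{Th.vT}. By $u\le g_0$ and
\eqref{Lo.3},
$$
F\le(1+o(1))\,n\sum_jw_j^2\,.
$$
By $\H_3)$, \eqref{Lo.2} and \eqref{Lo.3},
$$
B\le Cn\left(\frac{\|K\|_n^2+\|K\|^2}{\sqrt\omega}+|K|_1^2\right)
\le Cn\sqrt\omega\,.
$$
By \eqref{Lo.4}, $Q(v)\le C\omega^{2k}\|K\|^2\le Cn$. So \eqref{Lo.5} gives
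$$
I\le n\sum_jw_j(1-w_j)+Cn\,.
$$
Since $\sum_jw_j\sim\omega k/(k+1)$, the total is
$F+B+I\le(1+o(1))\,n\sum_jw_j$. Theorem~\ref{Th.vT} and \eqref{Ma.2} show that,
uniformly in $x$ and $\wh S$,
\begin{equation}\label{Lo.6}
\wt\E\big(\wh S(x)-S_z(x)\big)^2\ge(1-o(1))\,\frac{u^2(x)}{\vs_0}\,
\gamma_k(0)\,n^{-\frac{2k}{2k+1}}\,.
\end{equation}
Average \eqref{Lo.6} over the design points, or integrate it over $[0,1]$, and
note that $\|u\|_n\to\|u\|$. The prior is carried by $W^k_r$, and
$\gamma_k(S_z)\sim\gamma_k(0)$ on its support. Consequently both lower limits in
Theorem~\ref{Th.lo} are at least $\|u\|^2/\vs_0$. Letting $\|u\|^2$ tend to
$\vs_0$ proves the theorem.\qed

\section{Conclusion}\label{sec:Cn}

The lower bound has been reduced to computing one mean, $\ov Q$, and one
directional Fisher information. The resulting inequality \eqref{Lo.6} says more
than Theorem~\ref{Th.lo}: a single prior, carried by the shrinking neighborhood
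\eqref{Lo.2} of zero, bounds the error at every point. The noise distribution
enters the upper bound only through the two estimates \eqref{Pr.1} below.

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Theorem~\ref{Th.or}}\label{sub:or}

Fix $S\in W^k_r$ and $p\in\cP_n$. Let $\eta_j=\wh\theta_{j,n}-\theta_{j,n}$ and,
for $\mu\in\bbr^n$,
$$
M(\mu)=\sum_{j=1}^n\mu_j\theta_{j,n}\eta_j\,,\qquad
N(\mu)=\sum_{j=1}^n\mu_j\Big(\eta_j^2-\frac{\vs_n}{n}\Big)\,.
$$
We claim that
\begin{equation}\label{Pr.1}
\E M^2(\mu)\le\frac{b_n}{n}\sum_j\mu_j^2\theta_{j,n}^2\,,\qquad
\E N^2(\mu)\le\frac{b_n|\mu|^2}{n^2}\,,
\end{equation}
where in the second inequality $\mu$ is nonnegative and monotone.

By orthonormality, $\eta=U\xi$ for a matrix $U$ of operator norm at most
$\sqrt{\sigma_*/n}$. This gives the first inequality. For the second, write
$\sum_j\mu_j\eta_j^2=\xi'A\xi$ with $A=U'\,{\rm diag}(\mu)\,U$. Then
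$$
{\rm Var}\,N(\mu)=\sum_lA_{ll}^2(\E\xi_l^4-1)+2\sum_{i\ne l}A_{il}^2
\le l_n^*\sum_{i,l}A_{il}^2\le\frac{l_n^*\sigma_*^2|\mu|^2}{n^2}\,.
$$
Since $\phi_{2i}^2(x)-1=\cos4\pi ix=1-\phi_{2i+1}^2(x)$, monotonicity gives
$$
|\E N(\mu)|=\frac1{n^2}\Big|\sum_l\sigma_l^2(S)
\sum_i(\mu_{2i}-\mu_{2i+1})\cos4\pi ix_l\Big|
\le\frac{\sigma_*}{n}\max_j\mu_j\le\frac{\sigma_*|\mu|}{n}\,.
$$
This proves \eqref{Pr.1}.

As a first application, take $\mu_j={\bf 1}_{\{j>l_n\}}$. Then
$$
\wh\vs_n-\vs_n=\sum_{j>l_n}\theta_{j,n}^2+2M(\mu)+N(\mu)-\frac{l_n\vs_n}{n}\,.
$$
The sum is $O(n^{-2/3})$ by \eqref{Co.1} and \eqref{Up.1}. So \eqref{Pr.1} yields
\begin{equation}\label{Pr.2}
\E|\wh\vs_n-\vs_n|\le b_n/\sqrt n\,.
\end{equation}

Now let $c=\|S\|_n^2+2M({\bf 1})$, which does not depend on $\lambda$. With
products of vectors taken coordinatewise, expanding the squares gives
\begin{align*}
\|\wh S_\lambda-S\|_n^2&=R(\lambda)+V_1(\lambda)\,,\\
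J_n(\lambda)+c&=R(\lambda)+V_2(\lambda)+\frac{\rho\,\vs_n|\lambda|^2}{n}
+\frac{\wh\vs_n-\vs_n}{n}\Big(2\sum_j\lambda_j+\rho|\lambda|^2\Big)\,,
\end{align*}
where
\begin{align*}
V_1(\lambda)&=N(\lambda^2)-2M(\lambda(1-\lambda))\,,\\
V_2(\lambda)&=N(\lambda^2)-2N(\lambda)+2M((1-\lambda)^2)\,.
\end{align*}
By \eqref{Pr.1} and $\vs_n\ge g_*$, we have
$\E V_i^2(\lambda)\le b_nR(\lambda)/n$. Define
$$
D=\sum_{\lambda\in\Lambda}\frac{V_1^2(\lambda)+V_2^2(\lambda)}{\rho R(\lambda)}
+\frac{3\omega^*}{n}\,|\wh\vs_n-\vs_n|\,.
$$
(If $R(\lambda)=0$, then $V_i(\lambda)=0$ and the term is omitted.) The
cardinality of $\Lambda$ and $1/\rho$ are slow, so \eqref{Ad.1} and \eqref{Pr.2}
give $\E D\le b_n/n$. Since $|V|\le\rho R+V^2/(\rho R)$, the following bounds
hold for all $\lambda\in\Lambda$ simultaneously:
\begin{gather*}
\|\wh S_\lambda-S\|_n^2\le(1+\rho)R(\lambda)+D\,,\\
(1-\rho)R(\lambda)-D\le J_n(\lambda)+c\le(1+2\rho)R(\lambda)+D\,.
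\end{gather*}
As $J_n(\wh\lambda)\le J_n(\lambda)$, the second line gives
$(1-\rho)R(\wh\lambda)\le(1+2\rho)R(\lambda)+2D$. The first line and
$\rho\le1/3$ then give
$$
\|\wh S_*-S\|_n^2\le(1+7\rho)R(\lambda)+5D\,.
$$
Taking expectations completes the proof.\qed

\subsection{Proof of Theorem~\ref{Th.vT}}\label{sub:vT}

Let $\partial$ denote the derivative in $z$ along $v$, and let $\psi(y,z)$ be the
joint density of $(Y,z)$. By $\H_2)$ and $\H_3)$, the functions
$z\mapsto g^2(x_l,S_z)$ are differentiable and locally Lipschitz. They are
positive on the compact set $\{Q\le r\}$. So $\psi(y,\cdot)$ is Lipschitz with
compact support, and integration by parts gives, for each $y$,
$$
\int\big(\wh S(x)-S_z(x)\big)\,\partial\psi(y,z)\,\d z
=h(x)\int\psi(y,z)\,\d z\,.
$$
Taking absolute values, integrating in $y$ and using the Cauchy--Schwarz
inequality, we obtain
$$
h^2(x)\le\wt\E\big(\wh S(x)-S_z(x)\big)^2\;\wt\E(\partial\ln\psi)^2\,.
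$$
The score is
$$
\partial\ln\psi=\sum_l\frac{h(x_l)}{g(x_l,S_z)}\,\xi_l
+\sum_l\frac{\L_{x_l,S_z}(h)}{2g^2(x_l,S_z)}\,(\xi_l^2-1)+\partial\ln\Phi\,.
$$
Its terms are orthogonal, so
$\wt\E(\partial\ln\psi)^2=F+B+\wt\E(\partial\ln\Phi)^2$.

It remains to bound the last term by $I$. The function $\partial\Phi$ is
Lipschitz with compact support, so $\int\partial^2\Phi=0$. Therefore
$\wt\E(\partial\ln\Phi)^2=-\wt\E\,\partial^2\ln\Phi$. Since $\partial^2Q=2Q(v)$
and $(\partial Q)^2\le4Q(z)Q(v)$, on $\{Q<r\}$ we have
$$
-\partial^2\ln\Phi=\sum_j\frac{v_j^2}{\tau_j^2}+\frac{2\,\partial^2Q}{r-Q}
+\frac{2(\partial Q)^2}{(r-Q)^2}
\le\sum_j\frac{v_j^2}{\tau_j^2}+\frac{8r\,Q(v)}{(r-Q(z))^2}\,.
$$
Finally, $\wt\E(r-Q(z))^{-2}\le1/Z$ by \eqref{Lo.1}, and Jensen's inequality
gives $Z=\E(r-Q(\vartheta))_+^2\ge(r-\ov Q)^2$.\qed

\subsection{Proof of Proposition~\ref{Pr.ex}}

This example is not used in the proofs above. We take $g$ independent of $S$.
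For each prime $q>8$, put $g^2(l/q)=1+(q-1)/8$ for $1\le l\le8$, and $g^2(l/q)=1$
for $8<l<q$. Put $g^2=2$ at all other points. The mean of $g^2$ over
$\{1/q,\dots,(q-1)/q\}$ is $2$. This set lies in the design if $q$ divides $n$,
and is disjoint from it otherwise. So $\vs_n=\vs=2$ for every $n$, and $\H_1)$
holds.

Let $n$ be a large prime, let $S=0$, and let the $\xi_l$ be independent symmetric
signs. Then $\wh\vs_n\le\|Y\|_n^2=2$. Write $\E'$ for the expectation given
$\xi_1=\dots=\xi_8=1$. Let $\lambda$ be the weight with index $(1,m\ve)$. Its
bandwidth $\omega\asymp(n/\ve)^{1/3}$ is the largest in the family.

We have $\E'\wh\theta_{j,n}^{\,2}\le C/n$ for all $j$, and
$\E'\wh\theta_{j,n}\sim4/\sqrt n$ uniformly over even $j\le\omega$. Also
$\sum_j\lambda_j\sim\omega/2$, and the sum over even $j$ is $\sim\omega/4$.
By \eqref{Ad.2},
$$
\E'J_n(\lambda)\le\sum_j\lambda_j\Big(\frac6n-\E'\wh\theta_{j,n}^{\,2}\Big)
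\le-(1+o(1))\,\frac{\omega}{n}\,.
$$
On the other hand,
$$
-J_n(\lambda)\le-J_n(\wh\lambda)\le2\sum_j\wh\lambda_j\wh\theta_{j,n}^{\,2}
\le2\,\|\wh S_*\|_n\Big(\sum_{j\le\omega}\wh\theta_{j,n}^{\,2}\Big)^{1/2}.
$$
The Cauchy--Schwarz inequality gives $\E'\|\wh S_*\|_n^2\ge\omega/(Cn)$. The
conditioning event has probability $2^{-8}$, so
$n^{2/3}\cR_n(\wh S_*,0)\ge\ve^{-1/3}/C\to\infty$.\qed

\end{document}
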